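\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Power bounded one dimensional perturbations]{Power bounded one dimensional perturbations of unitaries that are not similar to contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the question of Sz.-Nagy on the similarity of power bounded operators to contractions has a negative answer for one dimensional perturbations of unitary operators. Every unitary operator with uncountable spectrum has an arbitrarily small one dimensional perturbation $T$ such that $\sup_{n\geq 0}\|T^n\|<1+\varepsilon$ and $T$ is not polynomially bounded. If the spectrum contains an arc, then, for a suitable power bounded one dimensional perturbation, the norm of the polynomial calculus in degree $n$ grows at least as $(\log n)^{1-\varepsilon}$. No power bounded operator has a growth faster than $\log n$. There is also an example with linear resolvent growth. The examples are built from multipliers between model spaces.
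\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces below are complex and separable, and all operators are linear and bounded. Operators $T$ and $R$ are {\it similar}, written $T\approx R$, if $T=XRX^{-1}$ for some invertible $X$. We call $T$ a {\it one dimensional perturbation} of $U$ if $T=U+(\cdot,v)u$ for some vectors $u$ and $v$. Put
$$M(T)=\sup_{n\geq 0}\|T^n\|,\qquad \beta_n(T)=\sup\{\|p(T)\|\ :\ \deg p\leq n,\ \|p\|_\infty\leq 1\},$$
where $p$ is a polynomial and $\|p\|_\infty$ is its maximum modulus on the unit disk. The operator $T$ is {\it power bounded} if $M(T)<\infty$, and {\it polynomially bounded} if $\sup_n\beta_n(T)<\infty$. By von Neumann's inequality, an operator similar to a contraction is polynomially bounded. By a theorem of Peller \cite{pe}, there is an absolute constant $C$ such that, for every power bounded $T$,
\begin{equation}\label{peller}
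\beta_n(T)\leq C\,M(T)^2\log(n+2).
\end{equation}

Sz.-Nagy \cite{szn} proved that a compact power bounded operator is similar to a contraction, and asked whether compactness can be dropped. Foguel \cite{fo} showed that it cannot; his operator is not polynomially bounded \cite{le}. For other counterexamples see \cite{lm}, \cite{mt}, and \cite[Sec.~4]{g18}.

For operators close to isometries, on the other hand, positive answers are known. A power bounded operator is similar to a contraction if its restriction to an invariant subspace is an isometry and its compression to the orthogonal complement is a contraction \cite{ca}. The relation between the two properties for perturbations of isometries is the subject of \cite{ct}; see also \cite{g14} and the recent paper \cite{dds}. Gamal' \cite{g} proved that a power bounded one dimensional perturbation of a unitary operator is similar to a singular unitary operator whenever it is a quasiaffine transform of that operator. These results leave the following case of Sz.-Nagy's question: {\it is every power bounded finite rank perturbation of a unitary operator similar to a contraction?} We know of no earlier answer, and of no earlier counterexample to Sz.-Nagy's question which is a finite rank perturbation even of a contraction.

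The closest negative result concerns {\it linear resolvent growth},
\begin{equation}\label{lrg}
\|(z-T)^{-1}\|\leq C/\operatorname{dist}(z,\sigma(T)),\qquad z\notin\sigma(T).
\end{equation}
Benamara and Nikolski \cite{bn} proved that a finite rank perturbation $T$ of a unitary operator is similar to a normal operator if $T$ is a {\it contraction}, satisfies (\ref{lrg}), and has spectrum not covering the unit disk. Nikolski and Treil \cite{nt} showed that every unitary operator with a nontrivial absolutely continuous part has a one dimensional perturbation which satisfies (\ref{lrg}) and is not similar to a normal operator. But their perturbation has its spectrum on the unit circle, so it is not power bounded, by \cite{vc}.

In this paper the question is answered in the negative, in rank one.

\medskip

{\bf Main Theorem.} {\it Suppose $0<\varepsilon<1$.

{\rm (i)} Every unitary operator $U$ with uncountable spectrum has a one dimensional perturbation $T$ such that
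$$\|T-U\|<\varepsilon,\qquad \sup_{n\geq 0}\|T^n\|<1+\varepsilon,$$
and $T$ is not polynomially bounded. Consequently, $T$ is not similar to a contraction.

{\rm (ii)} Every unitary operator $U$ whose spectrum contains an arc has a power bounded one dimensional perturbation $T$ such that $\|T-U\|<\varepsilon$ and
$$\beta_n(T)\geq(\log n)^{1-\varepsilon}\quad\text{for all sufficiently large } n.$$

{\rm (iii)} There is a diagonal unitary operator $U$, with simple eigenvalues tending to $1$, which has a perturbation $T$ as in {\rm (ii)} such that $\sigma(T)$ is countable and {\rm (\ref{lrg})} holds.}

\medskip

By (\ref{peller}), the exponent in (ii) cannot exceed $1$. Thus, on the scale of powers of $\log n$, one dimensional perturbations of the bilateral shift are as far from polynomial boundedness as arbitrary power bounded operators. A power bounded normal operator is a contraction, so $T$ in (iii) is not similar to a normal operator. Hence ``contraction'' cannot be replaced by ``power bounded operator'' in the theorem of \cite{bn}. Part (iii) also shows that the quasiaffinity assumption in \cite{g} cannot be omitted, even if only similarity to a contraction is claimed.

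The starting idea is taken from \cite[Theorems 3.5 and 3.6]{g}: a multiplier between model spaces intertwines their model operators up to a term of rank one. There it serves to analyse a given perturbation. Here it serves to realize a prescribed operator as a perturbation. We arrange the eigenvalues along a tree, so that they decay one after another in the depth-first order. A power of $T$ then acts nontrivially along a single branch, while a polynomial can act on the whole tree at once.

The use of conditional bases in such problems goes back to McCarthy and Schwartz \cite{ms}; see also \cite{lm}. Our first basis rests on the known fact that the one-box condition does not imply a Hardy inequality on a tree, as for Carleson measures of the Dirichlet space \cite{st}, \cite{ars}. The second is a version, for a signed measure, of a dyadic Sobolev space on which indicators of intervals are multipliers, cf.\ \cite{str}.

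The plan is as follows. Section 2 describes the finite dimensional model. In Section 3, matrices are transferred to a given unitary operator and glued together. Section 4 contains auxiliary results on points arranged along a tree. In Section 5, two families of matrices are constructed. Section 6 contains the proof of Main Theorem.

We write $\mathbb D$ for the open unit disk, $\mathbb T$ for the unit circle, and $\mathrm i$ for the imaginary unit. The indicator of a set $A$ is $\mathbf 1_A$. For a function $f$ on a finite set, $\|f\|_\infty=\max|f|$.

\section{Cauchy kernels and multipliers between model spaces}

In this section, we collect the three elementary facts which produce all our perturbations.

\begin{lemma}\label{lem21}
Suppose $X$ is invertible and $UX-XR=\ell(\cdot)u$, where $u$ is a vector and $\ell$ is a bounded linear functional. Then $T=XRX^{-1}$ is a one dimensional perturbation of $U$, and $\|T-U\|\leq\|\ell\|\|u\|\|X^{-1}\|$.
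\end{lemma}

\begin{proof} We have $T=U-\ell(X^{-1}\cdot)u$. \end{proof}

\begin{lemma}\label{lem22}
Suppose $a,b\in\mathbb C$, and $A$, $B$ are operators with
$$\Delta:=|a-b|-\|A-a\|-\|B-b\|>0.$$
Then for every operator $D$ the equation $AY-YB=D$ has a solution with $\|Y\|\leq\|D\|/\Delta$.
\end{lemma}

\begin{proof} Write the left side as $(a-b)Y+(A-a)Y-Y(B-b)$ and use the Neumann series. \end{proof}

Let $\Lambda\subset\mathbb D$ consist of $N$ points. By a {\it system of Cauchy kernels} with poles $\zeta_1,\dots,\zeta_N\in\mathbb T$ we mean functions
\begin{equation}\label{kern}
h_j(\lambda)=\frac{w_j\,g(\lambda)}{\zeta_j-\lambda},\qquad\lambda\in\Lambda,\quad 1\leq j\leq N,
\end{equation}
where $w_j\in\mathbb C$ and $g$ is a function on $\Lambda$ which does not depend on $j$.

\begin{lemma}\label{lem23}
Suppose the functions {\rm (\ref{kern})} form a basis of the space of all functions on $\Lambda$. Give this space the inner product in which the basis is orthonormal. Let $T_0$ be multiplication by $\lambda$, and let $U_0h_j=\zeta_jh_j$. Then $U_0$ is a unitary operator with simple eigenvalues, $T_0$ is a one dimensional perturbation of $U_0$, and $\sigma(T_0)=\Lambda$.
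\end{lemma}

\begin{proof} The poles are distinct, since the $h_j$ are linearly independent. Furthermore, $T_0h_j=\zeta_jh_j-w_jg$. \end{proof}

We shall say that $(U_0,T_0)$ is a {\it finite pair} if $U_0$ is a unitary operator with simple eigenvalues on a finite dimensional space, $T_0$ is a one dimensional perturbation of $U_0$, and $\sigma(T_0)\subset\mathbb D$.

\begin{remark} Lemma \ref{lem23} is the construction of \cite{g} written in Clark coordinates. Let $\omega$ be the finite Blaschke product with $\omega(0)=0$ whose Clark measure is proportional to $\sum_j|w_j|^2\delta_{\zeta_j}$, and let $\mathcal K_\omega=H^2\ominus\omega H^2$. By \cite{cl}, the map $f\mapsto gf/(1-\omega)|_\Lambda$ is a constant multiple of a unitary operator from $\mathcal K_\omega$ onto our space. It carries $T_0$ to a one dimensional perturbation of the compressed shift on $\mathcal K_\omega$. If $B$ is the Blaschke product with zeros $\Lambda$, then the quotient of the denominators of $\omega$ and $B$ is a multiplier of $\mathcal K_\omega$ onto $\mathcal K_B$, and it intertwines this perturbation with the compressed shift on $\mathcal K_B$. So our task is to make this multiplier badly conditioned while the powers of $T_0$ stay bounded.
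\end{remark}

\section{Intertwining operators: from matrices to a given unitary operator}

In this section, it is shown that an eigenvalue of $U_0$ can be replaced by a narrow band of the spectrum of $U$, and that infinitely many one dimensional perturbations can be merged into one.

\begin{lemma}\label{lem31}
Suppose $(U_0,T_0)$ is a finite pair, $U$ is unitary, and the eigenvalues $\zeta_1,\dots,\zeta_N$ of $U_0$ belong to $\sigma(U)$. For small $\eta>0$ let $\mathcal H_j$ be the spectral subspace of $U$ for the set $\{|\zeta-\zeta_j|<\eta\}$, and let $V=U|_{\oplus_j\mathcal H_j}$. Identify the eigenvectors of $U_0$ with unit vectors $e_j\in\mathcal H_j$. Then there are a contraction $R$ and an operator $X$ such that $T=X(T_0\oplus R)X^{-1}$ is a one dimensional perturbation of $V$, and, as $\eta\to0$,
$$\|X-I\|=O(\eta),\qquad\|T-V\|\leq\|T_0-U_0\|+O(\eta).$$
\end{lemma}

\begin{proof} Write $T_0=U_0+(\cdot,v)u$ and $u=\sum_jc_je_j$. All $c_j$ are nonzero, since $c_j=0$ would give $T_0^\ast e_j=\overline\zeta_je_j$. We define $X$ separately on $\mathcal E=\operatorname{span}\{e_j\}$ and on the spaces $\mathcal H_j'=\mathcal H_j\ominus\mathbb Ce_j$.

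On $\mathcal E$ put
$$X=\sum_{n\geq0}V^{-n-1}(U_0-T_0)T_0^n.$$
The norms $\|T_0^n\|$ decay geometrically, so the series converges, and
$$VX-XT_0=U_0-T_0=-(\cdot,v)u.$$
If $V$ is replaced by $U_0$, the series telescopes to the identity. Since $\|(V^{-n}-U_0^{-n})|_{\mathcal E}\|\leq n\eta$, we obtain $\|(X-I)|_{\mathcal E}\|=O(\eta)$.

Let $R_j$ be the compression of $V$ to $\mathcal H_j'$. It is a contraction, and $\|R_j-\zeta_j\|\leq\eta$. For $x\in\mathcal H_j'$ we have
$$Vx-R_jx=\ell_j(x)c_je_j,\qquad\text{where}\quad\ell_j(x)=((V-\zeta_j)x,e_j)/c_j .$$
Thus $\|\ell_j\|=O(\eta)$. By Lemma \ref{lem22}, for $i\neq j$ there are operators $Y_{ij}\colon\mathcal H_j'\to\mathcal H_i$ of norm $O(\eta)$ with $VY_{ij}-Y_{ij}R_j=\ell_j(\cdot)c_ie_i$. Put $Xx=x+\sum_{i\neq j}Y_{ij}x$. Then
$$VXx-XR_jx=\ell_j(x)u,\qquad x\in\mathcal H_j'.$$

Set $R=\oplus_jR_j$. We have proved that $\|X-I\|=O(\eta)$ and $VX-X(T_0\oplus R)=\ell(\cdot)u$, where $\|\ell\|\leq\|v\|+O(\eta)$. It remains to apply Lemma \ref{lem21}.
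\end{proof}

\begin{lemma}\label{lem32}
Suppose $0<\delta\leq1/4$. For $k\geq1$, suppose $a_k\in\mathbb T$, $0<\rho_k\leq1$, $V_k$ is unitary, and $T_k$ is a one dimensional perturbation of $V_k$. Assume that
$$|a_j-a_k|\geq\rho_j+\rho_k\ \ (j\neq k),\qquad\|V_k-a_k\|\leq\frac{\rho_k}4,\qquad\sum_k\frac{\|T_k-V_k\|}{\rho_k}\leq\delta.$$
Then there is an operator $X$ such that $\|X-I\|\leq\delta$, the operator $T=X(\oplus_kT_k)X^{-1}$ is a one dimensional perturbation of $V=\oplus_kV_k$, and $\|T-V\|\leq2\delta$.
\end{lemma}

\begin{proof} Put $\tau_k=\|T_k-V_k\|$ and write $V_k-T_k=(\cdot,v_k)u_k$ with $\|u_k\|=\|v_k\|=\tau_k^{1/2}$. We have $\|T_k-a_k\|\leq\rho_k/2$. So, for $j\neq k$,
$$|a_j-a_k|-\|V_j-a_j\|-\|T_k-a_k\|\geq(\rho_j+\rho_k)/2\geq(\rho_j\rho_k)^{1/2}.$$
By Lemma \ref{lem22} there are operators $X_{jk}$ with
$$V_jX_{jk}-X_{jk}T_k=(\cdot,v_k)u_j,\qquad\|X_{jk}\|^2\leq\frac{\tau_j}{\rho_j}\cdot\frac{\tau_k}{\rho_k}.$$
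For $j=k$ the same equation holds with $X_{kk}=I$. The block matrix $X=(X_{jk})$ satisfies $\|X-I\|^2\leq\sum_{j\neq k}\|X_{jk}\|^2\leq\delta^2$ and
$$VX-X(\oplus_kT_k)=(\cdot,v)u,\qquad u=\oplus_ku_k,\quad v=\oplus_kv_k.$$
Since $\|u\|\|v\|=\sum_k\tau_k\leq\delta$, Lemma \ref{lem21} completes the proof.
\end{proof}

\section{Auxiliary results: points arranged along a tree}

In this section, we describe how powers, resolvents and polynomials behave on a set $\Lambda$ with a tree structure.

Fix a finite rooted tree in which every vertex other than a leaf has three ordered children. Let $N$ be the number of leaves, and let $|J|$ be the distance from a vertex $J$ to the root $o$. We write $K\in J$ if $K$ is a leaf which equals $J$ or descends from $J$, and regard $J$ as the set of these leaves. The vertices are listed in the {\it depth-first order}: first the root, then the subtree of its first child, then that of its second child, then that of its third child, each subtree being listed in the same way.

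A function $m$ on the leaves is a {\it path function} if $\|m\|_\infty\leq1$ and all the vertices on which $m$ is not constant lie on one path going down from the root.

Let $0<q\leq1/4$. A {\it $q$-configuration} assigns to every vertex $J$ a centre $\xi_J\in\mathbb T$ and a size $d_J\in(0,q]$ in such a way that
\begin{itemize}
\item[(a)] $|\xi_J-\xi_I|\leq d_I/2$ if $J$ is a child of $I$;
\item[(b)] $d_J\leq q|\xi_J-\xi_{J'}|$ if $J$ and $J'$ are different children of one vertex;
\item[(c)] $d_J\leq qd_I$ if $I$ precedes $J$ in the depth-first order.
\end{itemize}
For a leaf $K$ put $\lambda_K=(1-d_K)\xi_K$. Let $\Lambda$ be the set of these points, and let $d_{\min}=\min_Kd_K$.

\begin{lemma}\label{lem41}
If $K\in J$ and $K'\notin J$, then
$$|\lambda_K-\xi_J|\leq d_J,\qquad|\lambda_{K'}-\xi_J|\geq\frac{d_J}{2q},\qquad|\lambda_K-\lambda_{K'}|\geq\frac{d_J}{4q}.$$
\end{lemma}

\begin{proof} By (a), (c) and induction from the leaves, the points $\lambda_K$ with $K\in J$ and the centres of all descendants of $J$ lie within $d_J$ of $\xi_J$. There are different children $A$, $A'$ of one vertex such that $K'\in A'$ and $J$ equals $A$ or descends from $A$. By (b),
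$$|\lambda_{K'}-\xi_J|\geq|\xi_A-\xi_{A'}|-d_A-d_{A'}\geq(1-2q)|\xi_A-\xi_{A'}|\geq\frac{d_A}{2q}\geq\frac{d_J}{2q}.$$
The third inequality follows from the first two.
\end{proof}

In particular, the $\lambda_K$ are distinct. From now on, functions on $\Lambda$ are identified with functions on the leaves.

\begin{lemma}\label{lem42}
{\rm (i)} For every $n\geq0$ there is a path function $m$ such that $|\lambda_K^n-m(K)|\leq\sqrt q$ for all $K$.

{\rm (ii)} For every $z\notin\Lambda$ there is a path function $m$ such that
$$\Bigl|\frac{\operatorname{dist}(z,\Lambda)}{z-\lambda_K}-m(K)\Bigr|\leq16q\quad\text{for all }K.$$

{\rm (iii)} Suppose $m$ is any function on the leaves with $\|m\|_\infty\leq1$, and $n\geq1/(qd_{\min})$. Then there is a polynomial $p$ of degree at most $n$ such that $\|p\|_\infty\leq2+18Nq$ and $|p(\lambda_K)-m(K)|\leq18Nq$ for all $K$.
\end{lemma}

\begin{proof} (i) By Lemma \ref{lem41}, $|\lambda_K^n-\xi_J^n|\leq nd_J$ for $K\in J$. If $nd_o<\sqrt q$, take $m=\xi_o^n$. Otherwise, let $I$ be the last vertex with $nd_I\geq\sqrt q$. Consider the path from $o$ to $I$, and a vertex $J$ outside the path whose parent is on the path. These vertices $J$, together with $I$ if $I$ is a leaf, partition the set of leaves.

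If $J$ follows $I$, then $nd_J<\sqrt q$, and we put $m=\xi_J^n$ on $J$. If $J$ precedes $I$, then so does every $K\in J$, because $J$ is not an ancestor of $I$. By (c), $nd_K\geq q^{-1/2}$, whence $|\lambda_K^n|\leq\exp(-q^{-1/2})\leq\sqrt q$. We put $m=0$ on such $J$. Finally, if $I$ is a leaf, put $m(I)=\lambda_I^n$.

(ii) Let $\lambda_{K_0}$ be a point of $\Lambda$ nearest to $z$, and let $f(K)=|z-\lambda_{K_0}|/(z-\lambda_K)$. Then $\|f\|_\infty\leq1$. Suppose $K_0\notin J$ and $K,K'\in J$. By Lemma \ref{lem41},
$$|z-\lambda_K|\geq\tfrac12|\lambda_K-\lambda_{K_0}|\geq d_J/(8q),$$
and so $|f(K)-f(K')|\leq|\lambda_K-\lambda_{K'}|/|z-\lambda_K|\leq16q$. On each maximal vertex not containing $K_0$, replace $f$ by one of its values there. This gives $m$.

(iii) Put $\psi_K(z)=(1-|\lambda_K|^2)/(1-\overline\lambda_Kz)$. Then $\psi_K(\lambda_K)=1$, and for $|z|\leq1$ we have $|\psi_K(z)|\leq2$ and $|\psi_K(z)|\leq2d_K/|z-\lambda_K|$. The open disks with centres $\lambda_K$ and radii $d_K/(8q)$ are disjoint by Lemma \ref{lem41}. Outside its own disk, $|\psi_K|\leq16q$. The Taylor polynomial $p_K$ of $\psi_K$ of degree $n$ satisfies
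$$\|p_K-\psi_K\|_\infty\leq2|\lambda_K|^{n}\leq2e^{-1/q}\leq2q.$$
Take $p=\sum_Km(K)p_K$.
\end{proof}

Let $h_1^0,\dots,h_N^0$ be a basis of the space of functions on the leaves, and let $\|\cdot\|_0$ be the norm in which it is orthonormal. Denote by $[m]_0$ the norm of multiplication by $m$ with respect to $\|\cdot\|_0$. Put
$$P=\sup\{[m]_0:\ m\text{ is a path function}\},\qquad Q=\sup\{[m]_0:\ \|m\|_\infty\leq1\}.$$
Let $L\geq1$ be such that $L^{-1}\|f\|_\infty\leq\|f\|_0\leq L\|f\|_\infty$ for all $f$. Then
\begin{equation}\label{crude}
[m]_0\leq L^2\|m\|_\infty\quad\text{for every }m.
\end{equation}

The next proposition reduces everything to estimates of $P$ and $Q$.

\begin{proposition}\label{prop43}
Suppose $0<\eta\leq1/2$, $\kappa=(1+\eta)/(1-\eta)$, and a $q$-configuration is given with $q\leq\eta^2/(18NL^4)$. Suppose $h_1,\dots,h_N$ is a system of Cauchy kernels on $\Lambda$ such that
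\begin{equation}\label{close}
\|h_j-h_j^0\|_\infty\leq\eta/(L\sqrt N),\qquad1\leq j\leq N.
\end{equation}
Then this system is a basis, and the finite pair $(U_0,T_0)$ of Lemma {\rm \ref{lem23}} satisfies
\begin{gather*}
M(T_0)\leq\kappa(P+\eta),\qquad\|(z-T_0)^{-1}\|\leq\frac{\kappa(P+\eta)}{\operatorname{dist}(z,\Lambda)}\quad(z\notin\Lambda),\\
\beta_n(T_0)\geq\frac{Q-\eta}{3\kappa}\quad\text{for } n\geq\frac1{qd_{\min}},\qquad\|T_0-\xi_o\|\leq3L^2d_o.
\end{gather*}
\end{proposition}

\begin{proof} Define $Z$ by $Zh_j^0=h_j$. By (\ref{close}), $\|Zf-f\|_0\leq\eta\|f\|_0$, so $Z$ is invertible. The norm in which the $h_j$ are orthonormal is $\|Z^{-1}f\|_0$. Hence the norm of multiplication by $m$ in this norm lies between $\kappa^{-1}[m]_0$ and $\kappa[m]_0$.

The operators $T_0^n$, $(z-T_0)^{-1}$ and $p(T_0)$ are the multiplications by the corresponding functions of $\lambda$. By (\ref{crude}) and the choice of $q$, each error term in Lemma \ref{lem42} has $[\,\cdot\,]_0\leq\eta$. Also, $2+18Nq\leq3$. This gives the first three estimates. The last one follows from (\ref{crude}), Lemma \ref{lem41} and $\kappa\leq3$.
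\end{proof}

\section{Two conditional bases: estimates of the norms of powers and of polynomials}

In this section, Proposition \ref{prop43} is applied twice. The first basis can be approximated by Cauchy kernels with poles in an arbitrary perfect set. The second needs more freedom in the choice of the poles, but gives an almost optimal growth.

\begin{proposition}\label{prop51}
Suppose $E\subset\mathbb T$ is a perfect set, $a\in E$, $\delta>0$, $\tau>0$, and $k\geq1$. Then there is a finite pair $(U_0,T_0)$ such that $\sigma(U_0)\subset E$,
$$\|U_0-a\|\leq\tau,\quad\|T_0-U_0\|\leq\tau,\quad M(T_0)\leq1+6\delta,\quad\sup_n\beta_n(T_0)\geq\delta\sqrt k/4.$$
\end{proposition}

\begin{proof} {\it The basis.} Start with the full binary tree of depth $k$, whose leaves will be called {\it terminal}. To each vertex $I$ of it with $|I|<k$, which has children $I'$ and $I''$, attach one more child $I^\ast$, which is a leaf. Let $\chi_I$ be the indicator of the set of the $2^{k-|I|}$ terminal leaves in $I$, and let $\alpha_I=\delta\,2^{-(k-|I|)/2}$. The basis is indexed by the leaves:
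$$h_K^0=\mathbf 1_K\quad(K\text{ terminal}),\qquad h^0_{I^\ast}=\mathbf 1_{I^\ast}+\alpha_I\chi_I.$$
For any function $m$,
$$mh_K^0=m(K)h_K^0,\qquad mh^0_{I^\ast}=m(I^\ast)h^0_{I^\ast}+\alpha_I(m-m(I^\ast))\chi_I.$$
Thus multiplication by $m$ is the sum of a diagonal operator of norm $\|m\|_\infty$ and an operator $A_m$ with columns $\alpha_I(m-m(I^\ast))\chi_I$. Here $A_m$ maps the span of the $h^0_{I^\ast}$ into the $\ell^2$ space of the terminal leaves.

Let $m$ be a path function. The nonzero columns of $A_m$ correspond to vertices $I$ on one path, and are dominated entrywise by $2\alpha_I\chi_I$. For two vertices of depths $i$ and $j$ on a path, the inner product of the corresponding vectors $\alpha_I\chi_I$ equals $\delta^22^{-|i-j|/2}$. Since $\sum_{l\in\mathbb Z}2^{-|l|/2}=(1+\sqrt2)^2$, we obtain $\|A_m\|\leq2(1+\sqrt2)\delta$. Therefore $P\leq1+5\delta$.

Now let $m=\chi_o$, and let $y=2^{-k/2}\chi_o$, which is a unit vector. The columns of $A_m$ are $\alpha_I\chi_I$, and
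$$\|A_m^\ast y\|^2=\sum_{I}\delta^22^{-|I|}=\delta^2k,$$
where $I$ runs over the vertices which are not leaves. Since $A_m$ is a block of the operator of multiplication by $m$, we obtain $Q\geq\delta\sqrt k$.

{\it The configuration.} Given $q$, put $\xi_o=a$ and $d_o=q$, and go through the vertices in the depth-first order. When a vertex $I\neq o$ is reached, the centres of all children of its parent have already been chosen and are distinct. Choose $d_I$ so small that (b) and (c) hold. For every $I$ which is not a leaf, including $o$, then choose distinct points $\xi_{I^\ast},\xi_{I'},\xi_{I''}\in E$ within $d_I/2$ of $\xi_I$ such that
\begin{equation}\label{near}
|\xi_{I''}-\xi_{I'}|\leq q|\xi_{I^\ast}-\xi_{I'}|.
\end{equation}
This is possible because $E$ is perfect.

{\it The kernels.} The poles are the centres of the leaves: $h_K=w_Kg/(\xi_K-\lambda)$. For terminal $K$ put $w_K=\xi_K-\lambda_K$ and $g(K)=1$. For the other leaves put
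$$w_{I^\ast}=\alpha_I(\xi_{I^\ast}-\xi_{I'}),\qquad g(I^\ast)=(\xi_{I^\ast}-\lambda_{I^\ast})/w_{I^\ast}.$$
Then $h_K(K)=1$ for every leaf $K$. Let $q\to0$. By (b), $|g(I^\ast)|\leq q/\alpha_I\to0$. The factors $w_K/(\xi_K-\lambda_{K'})$ with $K'\neq K$ behave as follows.
\begin{itemize}
\item If $K$ is terminal, the factor has modulus at most $2q$, by Lemma \ref{lem41}.
\item If $K=I^\ast$ and $K'\notin I$, the factor tends to $0$. Indeed, $|w_K|\leq\alpha_Id_I$ and $|\xi_K-\lambda_{K'}|\geq d_I/(2q)-d_I$.
\item If $K=I^\ast$ and $K'\in I'\cup I''$, the factor tends to $\alpha_I$. Indeed, $|\lambda_{K'}-\xi_{I'}|\leq2q|\xi_{I^\ast}-\xi_{I'}|$ by (b), (\ref{near}) and Lemma \ref{lem41}.
\end{itemize}
Hence $h_K\to h_K^0$ for every leaf $K$.

The numbers $N$ and $L$ do not depend on $q$. So Proposition \ref{prop43} applies with any fixed $\eta$, once $q$ is small. For small $\eta$ it gives the required estimates of $M(T_0)$ and $\beta_n(T_0)$. Finally, $\|U_0-a\|\leq q$ and $\|T_0-a\|\leq3L^2q$.
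\end{proof}

\begin{proposition}\label{prop52}
For every $0<\alpha<1$ there are constants $c,C>0$ with the following property. Suppose $k\geq1$, $N=3^k$, $a\in\mathbb T$, and $0<q\leq cN^{-9}$. Then there is a finite pair $(U_0,T_0)$ on an $N$-dimensional space such that
\begin{gather*}
\|U_0-a\|\leq q,\qquad\|T_0-U_0\|\leq2q,\qquad M(T_0)\leq C,\\
\beta_n(T_0)\geq N^\alpha/18\quad\text{for } n\geq q^{-3N-1},
\end{gather*}
and $T_0$ satisfies {\rm (\ref{lrg})} with the constant $C$.
\end{proposition}

\begin{proof} All constants in this proof depend on $\alpha$ only. Put $\gamma=(3^\alpha+1)/4$, so that $1/2<\gamma<1$, and fix $\theta$ with $\gamma<\theta<1$. Put
$$(c_1,c_2,c_3)=(\gamma,\gamma,1-2\gamma),\qquad(s_1,s_2,s_3)=(-1,1,2).$$
Then $\sum_ic_i=1$, $\max_i|c_i|=\gamma$, and $\sum_i|c_i|=3^\alpha$. We have
$$\sum_{i=1}^3\frac{c_i}{t-s_i}=\frac{t^2-4\gamma t+2\gamma-1}{(t^2-1)(t-2)}.$$
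The numerator has two distinct real zeros $t_1,t_2\in(-4,4)$, and they differ from the $s_i$. So the two nonproportional vectors $y_r=(1/(t_r-s_i))_{i=1}^3$, $r=1,2$, form a basis of the plane $\mathcal V=\{x\in\mathbb C^3:\sum_ic_ix_i=0\}$. Let $|\cdot|_{\mathcal V}$ be the norm in which this basis is orthonormal.

{\it The basis.} Take the full ternary tree of depth $k$, and denote the children of $I$ by $I1$, $I2$, $I3$. For a function $f$ on the leaves, define averages and differences by
$$E_Kf=f(K),\qquad E_If=\sum_ic_iE_{Ii}f,\qquad\Delta_If=(E_{Ii}f-E_If)_{i=1}^3\in\mathcal V,$$
where $K$ is a leaf and $|I|<k$. By telescoping,
\begin{equation}\label{expand}
f=E_of+\sum_{|I|<k}\sum_i(\Delta_If)_i\mathbf 1_{Ii}.
\end{equation}
Therefore the $N$ functions
$$h_0^0=1,\qquad h^0_{I,r}=\theta^{-|I|}\sum_i\frac{\mathbf 1_{Ii}}{t_r-s_i}\quad(|I|<k,\ r=1,2)$$
form a basis, and the corresponding norm is
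$$\|f\|_0^2=|E_of|^2+\sum_{|I|<k}\theta^{2|I|}|\Delta_If|_{\mathcal V}^2.$$
We have $|E_If|\leq N\|f\|_\infty$. Also, $\|f\|_\infty\leq C(k+1)2^k\|f\|_0$ by (\ref{expand}). So we can take $L=CN^2$.

{\it The estimate of $Q$.} For the leaf $K$ reached from the root by the steps $i_1,\dots,i_k$, let $m(K)$ be the sign of $c_{i_1}\cdots c_{i_k}$. Then $E_om=(\sum_i|c_i|)^k=N^\alpha$. Since $\|1\|_0=1$, we obtain $Q\geq N^\alpha$.

{\it The estimate of $P$.} Let $m$ be a path function, and extend its path to a leaf: $o=I_0,I_1,\dots,I_k$. If $I$ is not on the path, then $m$ is constant on $I$. So $|E_I(mf)|\leq|E_If|$ and, when $|I|<k$, $|\Delta_I(mf)|_{\mathcal V}\leq|\Delta_If|_{\mathcal V}$. To treat the vertices of the path, put
$$A_l=\max_i|E_{I_li}f|\quad(0\leq l<k),\qquad B_l=|E_{I_l}(mf)|\quad(0\leq l\leq k).$$
Summing the differences down the path, we get
$$\theta^lA_l\leq\theta^l|E_of|+\sum_{j\leq l}\theta^{l-j}\cdot\theta^j\|\Delta_{I_j}f\|_\infty .$$
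Since $\theta<1$, Young's inequality gives $\sum_l(\theta^lA_l)^2\leq C\|f\|_0^2$. Going up the path, we have $B_k\leq A_{k-1}$ and $B_l\leq2A_l+\gamma B_{l+1}$ for $l<k$. Hence
$$\theta^lB_l\leq3\sum_{j=l}^{k-1}(\gamma/\theta)^{j-l}\cdot\theta^jA_j,\qquad l<k.$$
Since $\gamma<\theta$, it follows that $\sum_{l\leq k}(\theta^lB_l)^2\leq C\|f\|_0^2$. Finally, $|E_o(mf)|=B_0$ and
$$\|\Delta_{I_l}(mf)\|_\infty\leq A_l+B_l+B_{l+1}.$$
Thus $\|mf\|_0\leq C\|f\|_0$, that is, $P\leq C$.

{\it The configuration and the kernels.} Number the vertices $1,2,\dots$ in the depth-first order, and put $d_J=q^{2\nu}$ for the vertex with number $\nu$. There are $(3N-1)/2$ vertices, so $d_{\min}\geq q^{3N}$. Put
$$\xi_o=a,\qquad\xi_{Ii}=\xi_I\exp(\mathrm i\,d_Is_i/4).$$
Conditions (a) and (c) are clear. The centres of the children of $I$ are at least $d_I/7$ apart, while their sizes are at most $q^2d_I$. So (b) holds for $q\leq1/7$.

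Take the poles $\zeta_0=ae^{\mathrm iq}$ and $\zeta_{I,r}=\xi_I\exp(\mathrm i\,d_It_r/4)$, and the kernels
$$h_0(\lambda)=\frac{\zeta_0-a}{\zeta_0-\lambda},\qquad h_{I,r}(\lambda)=\theta^{-|I|}\,\frac{\mathrm i\,\xi_Id_I/4}{\zeta_{I,r}-\lambda}.$$
Since $|\lambda_K-a|\leq q^2$, we have $h_0=1+O(q)$ on $\Lambda$. If $K\in Ii$, then $|\lambda_K-\xi_{Ii}|\leq q^2d_I$, and so
$$\zeta_{I,r}-\lambda_K=\frac{\mathrm i\,\xi_Id_I}4\bigl(t_r-s_i+O(q)\bigr).$$
If $K\notin I$, then $|\zeta_{I,r}-\lambda_K|\geq d_I/(2q)-d_I$. Consequently,
$$\|h_{I,r}-h^0_{I,r}\|_\infty\leq C\theta^{-k}q\leq CNq.$$

If $c$ is small, then $q\leq cN^{-9}$ implies all the assumptions of Proposition \ref{prop43} with $\eta=1/2$ and $\kappa=3$. That proposition gives the estimates of the powers and of the resolvent. It also gives $\beta_n(T_0)\geq(N^\alpha-1/2)/9\geq N^\alpha/18$ for $n\geq q^{-3N-1}$, and $\|T_0-a\|\leq3L^2q^2\leq q$. All the poles lie within $q$ of $a$, so $\|U_0-a\|\leq q$.
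\end{proof}

\begin{remark} Proposition \ref{prop52} gives $N\times N$ matrices of the form ``unitary plus rank one'', with a power bound independent of $N$, such that $\|X\|\|X^{-1}\|\geq N^\alpha/18$ whenever $XT_0X^{-1}$ is a contraction. Here $\alpha<1$ is arbitrary.
\end{remark}

\section{Assembling the finite dimensional examples}

Let $a,a_1,a_2,\dots\in\mathbb T$ be such that $0<|a_{k+1}-a|\leq|a_k-a|/2$ for all $k$. Put $\rho_k=|a_k-a|/3$. Then $\rho_k\leq1$ and $|a_j-a_k|\geq\rho_j+\rho_k$ for $j\neq k$.

\begin{theorem}\label{th61}
Suppose $U$ is unitary, $0<\delta\leq1/4$, and $(U_0^{(k)},T_0^{(k)})$, $k\geq1$, are finite pairs such that $\sigma(U_0^{(k)})\subset\sigma(U)$ and
\begin{equation}\label{small}
\|U_0^{(k)}-a_k\|\leq\rho_k/8,\qquad\|T_0^{(k)}-U_0^{(k)}\|\leq2^{-k-1}\delta\rho_k.
\end{equation}
Then $U$ has a one dimensional perturbation $T$ such that $\|T-U\|\leq2\delta$ and
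$$T=X\Bigl(\bigoplus_kT_0^{(k)}\oplus R\Bigr)X^{-1},\qquad\|X\|\|X^{-1}\|\leq\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^2,$$
where $R$ is a contraction.
\end{theorem}

\begin{proof} Apply Lemma \ref{lem31} to the $k$th pair, with $\eta\leq\rho_k/8$ sufficiently small. We obtain a restriction $V_k$ of $U$ to a spectral subspace and a one dimensional perturbation $T_k=X_k(T_0^{(k)}\oplus R_k)X_k^{-1}$ of $V_k$, where $R_k$ is a contraction and
$$\|X_k-I\|\leq\delta,\qquad\|V_k-a_k\|\leq\rho_k/4,\qquad\|T_k-V_k\|\leq2^{-k}\delta\rho_k.$$
The spectral subspaces for different $k$ are orthogonal. Apply Lemma \ref{lem32} on their sum, and put $T=U$ on its orthogonal complement.
\end{proof}

\medskip

{\bf Proof of Main Theorem.} Fix $0<\delta\leq1/4$ so small that
$$2\delta<\varepsilon\qquad\text{and}\qquad(1+6\delta)\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^2<1+\varepsilon.$$

(i) The uncountable compact set $\sigma(U)$ contains a nonempty perfect set $E$. Choose the points $a$ and $a_k$ in $E$. By Proposition \ref{prop51}, there are finite pairs which satisfy the assumptions of Theorem \ref{th61} and the estimates
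$$M(T_0^{(k)})\leq1+6\delta,\qquad\sup_n\beta_n(T_0^{(k)})\geq\delta\sqrt k/4.$$
The operator $T$ from Theorem \ref{th61} satisfies $\|T-U\|<\varepsilon$ and $M(T)<1+\varepsilon$, and $\sup_n\beta_n(T)=\infty$.

(ii) Fix $\alpha\in(1-\varepsilon,1)$. Choose $a\in\mathbb T$ and $0<\rho\leq1$ such that $\{\zeta\in\mathbb T:|\zeta-a|\leq\rho\}\subset\sigma(U)$, and take $a_k$ with $|a_k-a|=2^{-k}\rho$. Apply Proposition \ref{prop52} at the point $a_k$ with $N=3^k$ and $q=q_k=c'3^{-9k}$. If $c'>0$ is small enough, then (\ref{small}) holds for all $k$, and $\sigma(U_0^{(k)})\subset\sigma(U)$. The operator $T$ from Theorem \ref{th61} is power bounded, and $\|T-U\|<\varepsilon$.

Put $n_k=q_k^{-3^{k+1}-1}$. This sequence increases to infinity, and $\log n_{k+1}\leq C_1k3^k$ with $C_1$ independent of $k$. For $n_k\leq n<n_{k+1}$ we have
$$\beta_n(T)\geq c_1\,\beta_n(T_0^{(k)})\geq c_13^{\alpha k}/18,\qquad\log n\leq C_1k3^k,$$
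where $c_1=(1-\delta)^2/(1+\delta)^2$. Since $\alpha>1-\varepsilon$, it follows that $\beta_n(T)\geq(\log n)^{1-\varepsilon}$ for all sufficiently large $n$.

(iii) Take the finite pairs from the proof of (ii) with $a=1$, and put $U=\oplus_kU_0^{(k)}$. The eigenvalues of $U$ are simple and tend to $1$. By Lemma \ref{lem32}, $U$ has a one dimensional perturbation $T\approx\oplus_kT_0^{(k)}$ with $\|T-U\|<\varepsilon$. It is power bounded, and $\beta_n(T)$ is estimated as in (ii). The summands satisfy (\ref{lrg}) with a common constant. Hence $\sigma(T)$ is the countable set $\{1\}\cup\bigcup_k\sigma(T_0^{(k)})$, and $T$ satisfies (\ref{lrg}). \qed

\begin{remark} Some assumption on $\sigma(U)$ is necessary. If $U=I$, then a finite rank perturbation of $U$ is the direct sum of an identity operator and a matrix, and a power bounded matrix is similar to a contraction. Part (iii) shows that a countable spectrum with one limit point can already carry a counterexample. We do not determine here which countable spectra do.
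\end{remark}

\begin{thebibliography}{99}

\bibitem{ars} N. Arcozzi, R. Rochberg, and E. Sawyer, {\it Carleson measures for analytic Besov spaces}, Rev. Mat. Iberoamericana {\bf 18} (2002), 443--510.

\bibitem{bn} N.-E. Benamara and N. Nikolski, {\it Resolvent tests for similarity to a normal operator}, Proc. London Math. Soc. (3) {\bf 78} (1999), 585--626.

\bibitem{ca} G. Cassier, {\it Generalized Toeplitz operators, restrictions to invariant subspaces and similarity problems}, J. Operator Theory {\bf 53} (2005), 49--89.

\bibitem{ct} G. Cassier and D. Timotin, {\it Power boundedness and similarity to contractions for some perturbations of isometries}, J. Math. Anal. Appl. {\bf 293} (2004), 160--180.

\bibitem{cl} D. N. Clark, {\it One dimensional perturbations of restricted shifts}, J. Analyse Math. {\bf 25} (1972), 169--191.

\bibitem{dds} N. Das, S. Das, and J. Sarkar, {\it Foguel-type operators similar to contractions}, arXiv:2601.00319.

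\bibitem{fo} S. R. Foguel, {\it A counterexample to a problem of Sz.-Nagy}, Proc. Amer. Math. Soc. {\bf 15} (1964), 788--790.

\bibitem{g14} M. F. Gamal', {\it A class of power bounded operators which are similar to contractions}, Acta Sci. Math. (Szeged) {\bf 80} (2014), 625--637.

\bibitem{g} M. F. Gamal', {\it One dimensional perturbations of unitaries that are quasiaffine transforms of singular unitaries, and multipliers between model spaces}, arXiv preprint, September 2017.

\bibitem{g18} M. F. Gamal', {\it A sufficient condition for the similarity of a polynomially bounded operator to a contraction}, arXiv:1803.10174.

\bibitem{le} A. Lebow, {\it A power-bounded operator that is not polynomially bounded}, Michigan Math. J. {\bf 15} (1968), 397--399.

\bibitem{lm} C. Le Merdy, {\it The similarity problem for bounded analytic semigroups on Hilbert space}, Semigroup Forum {\bf 56} (1998), 205--224.

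\bibitem{ms} C. A. McCarthy and J. Schwartz, {\it On the norm of a finite Boolean algebra of projections, and applications to theorems of Kreiss and Morton}, Comm. Pure Appl. Math. {\bf 18} (1965), 191--201.

\bibitem{mt} V. M\"uller and Y. Tomilov, {\it Quasisimilarity of power bounded operators and Blum--Hanson property}, J. Funct. Anal. {\bf 246} (2007), 385--399.

\bibitem{nt} N. Nikolski and S. Treil, {\it Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator}, J. Anal. Math. {\bf 87} (2002), 415--431.

\bibitem{pe} V. V. Peller, {\it Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory {\bf 7} (1982), 341--372.

\bibitem{st} D. A. Stegenga, {\it Multipliers of the Dirichlet space}, Illinois J. Math. {\bf 24} (1980), 113--139.

\bibitem{str} R. S. Strichartz, {\it Multipliers on fractional Sobolev spaces}, J. Math. Mech. {\bf 16} (1967), 1031--1060.

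\bibitem{szn} B. Sz.-Nagy, {\it Completely continuous operators with uniformly bounded iterates}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. {\bf 4} (1959), 89--93.

\bibitem{vc} J. A. van Casteren, {\it A problem of Sz.-Nagy}, Acta Sci. Math. (Szeged) {\bf 42} (1980), 189--194.

\end{thebibliography}

\end{document}
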